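\documentclass[reqno,12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\CcI}{\mathcal{C}_{\mathrm c}^\infty}
\newcommand{\CdI}{\dot{\mathcal{C}}_{\mathrm c}^{\infty}}
\newcommand{\Psib}{\Psi_{\mathrm b}}
\newcommand{\Psibc}{\Psi_{\mathrm{bc}}}
\newcommand{\WFb}{\mathrm{WF}_{\mathrm b}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\bT}{{}^{\mathrm b}T}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
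\newcommand{\cO}{\mathcal{O}}
\newcommand{\chare}{\mathcal{N}}
\newcommand{\cchare}{\dot{\mathcal{N}}}
\newcommand{\GBB}{\mathrm{GBB}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sm}{\mathsf{m}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

\title[Propagation of singularities on AdS spacetimes]
{Propagation of singularities on AdS spacetimes via a continuous vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gannot and Wrochna on propagation of singularities for the Klein--Gordon equation on asymptotically anti-de Sitter spacetimes, with Dirichlet, Neumann or Robin boundary conditions. In reflection-invariant coordinates, generalized broken bicharacteristics are the integral curves of a continuous vector field. Modulo the equation, the same vector field gives the symbol of commutators with the Klein--Gordon operator. The theorem then follows from a single positive commutator estimate, which does not distinguish hyperbolic from glancing points, and from Nagumo's invariance theorem.
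\end{abstract}

\maketitle

\section{Introduction \& main results}

Waves on an asymptotically anti-de Sitter (aAdS) spacetime reach the conformal boundary in finite time, and their singularities are reflected there. For Dirichlet conditions the law of reflection was established by Vasy \cite{Vas12}. Gannot and Wrochna \cite{GW} proved it for Neumann and Robin conditions, using the twisted Sobolev spaces in which Warnick \cite{War} had shown well-posedness. Dappiaggi and Marta \cite{DM} extended their argument to pseudodifferential boundary conditions. Results of this kind are the microlocal input for the study of Hadamard two-point functions in \cite{Wro,GW}.

The purpose of this paper is to give a simpler proof of the propagation theorem \cite[Theorem 1]{GW}. Let $(X,g)$ be an aAdS spacetime of dimension $n\geq 2$, and put
\[
P=\Box_g-\tfrac{(n-1)^2}{4}+\nu^2,\qquad \nu>0,\qquad \nu_\pm=\tfrac{n-1}{2}\pm\nu .
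\]
We write $P_D$ for the Dirichlet realization of $P$. When $\nu\in(0,1)$, we write $P_R$ for the Robin realization with a real coefficient $\beta\in\CI(\pa X)$; the Neumann problem is the case $\beta=0$. The twisted Sobolev spaces, their b-wavefront sets, and the generalized broken bicharacteristics ($\GBB$s) in the compressed characteristic set $\cchare$ are those of \cite{GW}. All the definitions are recalled below.

\begin{theo}[Propagation of singularities]\label{theo:main}
Let $m\leq 0$ and $s\in\RR\cup\{+\infty\}$. If $\nu\in(0,1)$ and $u\in\cH^{1,m}_\loc(X)$, then
\[
\WFb^{1,s}(u)\setminus\WFb^{-1,s+1}(P_Ru)
\]
is contained in $\cchare$, and is a union of $\GBB$s that are maximally extended in $\cchare\setminus\WFb^{-1,s+1}(P_Ru)$. For every $\nu>0$ and $u\in\dot\cH^{1,m}_\loc(X)$, the same is true with $P_D$ in place of $P_R$.
\end{theo}

No evenness of the metric is assumed. The proof includes the case where $\nu=1/2$ and $\pa X$ has nonzero mean curvature, in which logarithmic terms appear.

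The proofs in \cite{Vas12,GW,DM} follow the scheme of Melrose and Sj\"ostrand \cite{MS}, in the form given to it by Vasy \cite{Vas08}. There is one commutator estimate at hyperbolic points and another at glancing points. The glancing estimate uses coordinates that straighten the gliding flow and a commutant with two coupled small parameters, so that a step of length $\delta$ has an error $\cO(\delta^2)$. A further argument, going back to Melrose--Sj\"ostrand and Lebeau \cite{Leb}, assembles the two kinds of steps into a $\GBB$. In the Robin case, boundary traces must be estimated in each region.

Our starting point is that there is no need to separate the two regions. Near $\pa X$ the principal symbol of the rescaled operator is $\hat p=\xi^2-r(x,y,\eta)$, where $x$ defines the boundary. Put $\sigma=x\xi$. On the characteristic set,
\begin{equation}\label{eq:intro}
H_{\hat p}(x^2)=4\sigma,\quad H_{\hat p}\,y=-\pa_\eta r,\quad
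H_{\hat p}\,\sigma=2r+x\pa_xr,\quad H_{\hat p}\,\eta=\pa_yr .
\end{equation}
The variable $\xi$, which jumps at a reflection, does not occur on the right. Thus in the coordinates $z=(x^2,y,\sigma,\eta)$ the Hamilton field becomes a \emph{continuous} vector field $V$, and the $\GBB$s turn out to be exactly its integral curves in $\cchare$. The operator version of \eqref{eq:intro} is
\[
i[\sP,\Op(a)]=\Op(Va)+2\,\Op(\pa_\sigma a)\sP+\text{lower order terms},
\]
where $\sP$ is $P_R$ or $P_D$ and $a$ is a smooth function of $z$ (Proposition \ref{prop:commutator}). The Robin term, the twisting, and the singular potential are all among the lower order terms, by Hardy's inequality.

With this identity, the usual interior commutator argument applies up to the boundary. It shows that $V\phi=0$ wherever a smooth function $\phi$ of $z$ has a local maximum on the wavefront set (Proposition \ref{prop:max}). A closed set with this property is a union of integral curves of $V$, by a classical fact about ordinary differential equations (Lemma \ref{lem:nagumo}).

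Several ingredients are borrowed. Microlocalization relative to the form domain, the energy identity and elliptic estimate of Section \ref{subsect:elliptic}, and the use of the equation to eliminate $D_x^*D_x$ come from \cite{Vas08}, and were adapted to twisted spaces in \cite{GW}. The commutant is of the type used by H\"ormander \cite{Hor71} and in \cite{MS}. Lemma \ref{lem:nagumo} is a form of Nagumo's theorem \cite{Nag}, with the exterior normals of Bony \cite{Bony} (cf.~\cite[Section 8.5]{Hor}), and we prove it by the proximal aiming method of \cite[Chapter 4]{CLSW}. Propagation along a continuous vector field also appears in work of Burq, Dehman and Le Rousseau \cite{BDL1} on defect measures for $\mathcal C^1$ metrics. Their treatment of a boundary \cite{BDL2} uses a discontinuous vector field together with reflections. We are not aware of an earlier proof based on \eqref{eq:intro}.

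The results used without proof are the basic properties of the b-calculus, the existence of normal coordinates, the density of smooth functions in weighted Sobolev spaces, and the classical elliptic and propagation theorems in the interior. From \cite{GW} we take only definitions.

Section \ref{sec:bpsdo} lists the facts about b-pseudodifferential operators that we need. Section \ref{sec:spaces} sets up the function spaces and a class of operators in which errors are measured. The commutator identity is proved in Section \ref{sec:bvp}, and Theorem \ref{theo:main} in Section \ref{sec:propagation}. Appendix \ref{app:nagumo} contains the invariance lemma.

\section{b-Pseudodifferential operators}\label{sec:bpsdo}

Let $\Omega=[0,x_0)\times Y$, with $Y\subset\RR^{n-1}$ open, be a boundary coordinate patch. We write b-covectors as $\sigma\,dx/x+\eta\cdot dy$, and set $\rho=|(\sigma,\eta)|$ and $\langle\rho\rangle=(1+\rho^2)^{1/2}$. Homogeneous functions are made into symbols by a cutoff in $\rho$; this affects identities only by terms of order $-\infty$.

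Let $S^l$ be the space of symbols of order $l$ in $(\sigma,\eta)$ that are smooth up to $x=0$. For \emph{conormal} symbols, the estimates are required with $x\pa_x$ in place of $\pa_x$. The corresponding classes of properly supported operators are $\Psib^l\subset\Psibc^l$. In the variables $(\log x,y)$ these are ordinary pseudodifferential operators. We fix a properly supported left quantization $\Op$, so that $\Op(fa)=f\Op(a)$ for functions $f$ of $x$. We denote by $\cA\subset\Psibc^0$ the space of functions $f(x,y)$ for which all $(x\pa_x)^j\pa_y^\alpha f$ are locally bounded up to $x=0$.

The following facts are standard; see \cite[Section 18.3]{Hor}, \cite{Mel} and \cite[Section 2]{Vas08}. In them, $\mu$ is a power of $x$ times a smooth positive density.

\begin{enumerate}[label=(B\arabic*),leftmargin=*]\itemsep4pt
\item\label{B1} Both $\Psib$ and $\Psibc$ are filtered algebras, closed under $\mu$-adjoints and under conjugation by powers of $x$. The principal symbol determines an operator modulo one lower order. It is multiplicative, is unchanged by conjugation by powers of $x$, and becomes its complex conjugate under adjoints. If $A,B$ have orders $l,l'$ and principal symbols $a,b$, then $i[A,B]$ has order $l+l'-1$ and principal symbol
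\[
\{a,b\}=\pa_\sigma a\,x\pa_xb-x\pa_xa\,\pa_\sigma b+\pa_\eta a\cdot\pa_yb-\pa_ya\cdot\pa_\eta b .
\]
\item\label{B2} Elements of $\Psibc^0$ are locally bounded on $L^2(\mu)$. Elements of $\Psib^l$ preserve $\CcI(\Omega)$ and its subspace $\CdI(\Omega)$ of functions vanishing to infinite order at $x=0$. An operator has a microlocal parametrix on its elliptic set.
\item\label{B3} If $A\in\Psib^l$ has principal symbol $a$, then
\[
i[D_x,A]=A_1D_x+A_0,
\]
where $A_1=i(x^{-1}Ax-A)\in\Psib^{l-1}$ and $A_0=ix^{-1}[xD_x,A]\in\Psib^l$ have principal symbols $\pa_\sigma a$ and $\pa_xa$.
\end{enumerate}

The \emph{microsupport} of a bounded family of operators is the complement in $\bT^*\Omega\setminus0$ of the largest open cone in which the full symbols decay rapidly, uniformly over the family. All the operations above preserve bounded families and do not enlarge microsupports. The microsupport of a product lies in the intersection of those of its factors. The families used below have Schwartz kernels supported in a fixed compact set.

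\section{Function spaces}\label{sec:spaces}

\subsection{Twisted Sobolev spaces}

Let $X$ be a manifold with boundary, $x$ a boundary defining function, and $g$ a metric of signature $(1,n-1)$ on $X^\circ$. The spacetime is \emph{aAdS} if $\hat g=x^2g$ extends to a smooth Lorentzian metric on $X$ and $\hat g^{-1}(dx,dx)=-1$ on $\pa X$. One can then choose $x$ so that each boundary point lies in a patch $\Omega$ on which
\[
g=\frac{-dx^2+h_{ij}(x,y)\,dy^idy^j}{x^2},
\]
with $h$ smooth and Lorentzian; cf.~\cite[Lemma 5.2]{GL}. We fix such an $x$ and put $J=|\det h|^{1/2}$.

Let $\mathcal L^2=L^2(X,x^2dg)$. The space $\cH^1_\loc(X)$ consists of those $u$ for which $x^{\nu_-}Qx^{-\nu_-}u\in\mathcal L^2_\loc$ whenever $Q$ is a smooth differential operator of order at most one on $X$. The closure of $\CdI(X)$ in it is $\dot\cH^1_\loc(X)$. For $\nu\in(0,1)$, the space $x^{\nu_-}\CcI(X)$ is dense in $\cH^1_\loc(X)$ \cite{Gri}.

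To treat both boundary conditions together, let $\cV^1$ be the form domain: $\cH^1$ in the Robin case and $\dot\cH^1$ in the Dirichlet case. By \emph{test functions} we mean elements of $x^{\nu_-}\CcI(X)$, respectively $\CdI(X)$. Let $\cV^0=\mathcal L^2$, and let $\cV^{-1}$ be the antidual of $\cV^1$ with respect to the $\mathcal L^2$ pairing; b-operators act on it by duality. Fix elliptic operators $\Lambda_s\in\Psib^s$. For $k=0,\pm1$, set
\[
\cV^{k,s}_\loc=\{u\in\cV^k_\loc:\Lambda_su\in\cV^k_\loc\}\quad(s\geq0),\qquad
\cV^{k,s}_\loc=\cV^k_\loc+\Lambda_{-s}\cV^k_\loc\quad(s<0).
\]
Thus $\cV^{1,s}$ is the space $\cH^{1,s}$ or $\dot\cH^{1,s}$ of Theorem \ref{theo:main}.

\begin{defi}
Let $u\in\cV^{k,m}_\loc$ for some $m$, and $q\in\bT^*X\setminus0$. Then $q\notin\WFb^{k,s}(u)$ if $Au\in\cV^k_\loc$ for some $A\in\Psib^s$ elliptic at $q$. Similarly $q\notin\WFb^{k,\infty}(u)$ if $Au\in\bigcap_s\cV^{k,s}_\loc$ for some $A\in\Psib^0$ elliptic at $q$.
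\end{defi}

These sets are closed and conic, and they increase with $s$.

Until Section \ref{subsect:proof} we work in one patch $\Omega$, with compactly supported distributions, and we drop the subscript $\loc$. We also \emph{divide all functions by $x^{\nu_-}$}. By \ref{B1} this changes no wavefront set. Test functions are now elements of $\CcI(\Omega)$ or $\CdI(\Omega)$, and $\mathcal L^2$ becomes $L^2(\mu)$, where
\[
d\mu=x^{1-2\nu}J\,dx\,dy .
\]
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for its inner product and norm, and $\|\cdot\|_{k,s}$ for the norm of $\cV^{k,s}$. On functions supported in a fixed compact set,
\begin{equation}\label{eq:norm}
\|v\|_{1,0}\simeq\|v\|+\|D_xv\|+\|D_yv\|\simeq\|D_xv\|+\|v\|_{0,1}.
\end{equation}

\begin{lemm}\label{lem:mapping}
Each $A\in\Psib^l$ is bounded $\cV^{k,s}\to\cV^{k,s-l}$, uniformly over bounded families. For $k=0$ this also holds for $A\in\Psibc^l$. Test functions are dense in $\cV^{1,s}$, and $\cV^{-k,-s}$ is the antidual of $\cV^{k,s}$.
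\end{lemm}

\begin{proof}
Suppose first that $l=s=0$. The case $k=0$ is \ref{B2}. The case $k=1$ follows from \ref{B3}, from $[D_y,A]\in\Psib^0$, and from the fact that $A$ preserves test functions. The case $k=-1$ follows by duality. Using parametrices for the $\Lambda_s$, we then see that for every $s\in\RR$,
\begin{equation}\label{eq:sums}
\cV^{k,s}=\Big\{\text{finite sums }\textstyle\sum A_jv_j:\ A_j\in\Psib^{-s},\ v_j\in\cV^k\Big\},
\end{equation}
with control of norms. This description and the same parametrices reduce each assertion to the case $l=s=0$.
\end{proof}

\begin{rema}
In the Dirichlet case it makes no difference whether $\WFb^{1,s}(u)$ is tested in $\cH^1$ or in $\dot\cH^1$. Indeed, suppose $u\in\dot\cH^{1,m}$ and $Au\in\cH^1$. Let $I_\tau\in\Psib^{-\infty}$ be an approximate identity, bounded in $\Psib^0$. By \ref{B3}, the functions $I_\tau Au\in\dot\cH^1$ are bounded in $\cH^1$. They converge weakly to $Au$, so $Au\in\dot\cH^1$.
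\end{rema}

\subsection{A Hardy inequality}

We fix exponents $\theta<\theta'$ as follows:
\begin{equation}\label{eq:theta}
\begin{aligned}
&\max(0,1-2\nu)<\theta<\theta'<1-\nu &&\text{in the Robin case},\\
&\tfrac12=\theta<\theta'<1,\quad \theta'\neq1-\nu &&\text{in the Dirichlet case}.
\end{aligned}
\end{equation}
Define $\eps\in(0,\frac12)$ by $\theta=(1-2\eps)\theta'$. All the operators we meet are built from b-operators and the following three, to which we attach numbers $d_j$:
\[
L_0=D_x,\quad L_1=1,\quad L_2=x^{-\theta};\qquad d_0=0,\quad d_1=1,\quad d_2=2\eps .
\]
If $A\in\Psib^l$, then
\begin{equation}\label{eq:swap}
[L_j,A]=\sum_iA_{ji}L_i,\qquad A_{ji}\in\Psib^{l-1+d_i-d_j}.
\end{equation}
For $j=0$ this is \ref{B3}, and for $j=1$ it is trivial. For $j=2$ it holds because $x^{-\theta}Ax^\theta-A\in\Psib^{l-1}$.

\begin{lemm}\label{lem:hardy}
For each $s\in\RR$, the map $L_j:\cV^{1,s}\to\cV^{0,s+d_j}$ is bounded.
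\end{lemm}

\begin{proof}
By \eqref{eq:sums} and \eqref{eq:swap} we may take $s=0$. The cases $j=0,1$ are then \eqref{eq:norm}. For $j=2$, let $v$ be a test function. Integration by parts gives
\[
(1-\nu-\theta')\int x^{1-2\nu-2\theta'}|v|^2\,dx\,dy=-\Re\int x^{2-2\nu-2\theta'}\,\bar v\,\pa_xv\,dx\,dy .
\]
There is no boundary term, because either $\theta'<1-\nu$ or $v\in\CdI$. Since $\theta'<1$, Cauchy--Schwarz yields $\|x^{-\theta'}v\|\leq C\|D_xv\|$.

It remains to interpolate between this bound and $\|v\|_{0,1}\leq C\|v\|_{1,0}$. Let $G(t)=t^{2\eps}/(1+t)$. All $(t\pa_t)^jG$ are bounded on $t>0$, so $a=G(x^{\theta'}\langle\rho\rangle)$ is a conormal symbol of order zero. It satisfies $x^{-\theta}\langle\rho\rangle^{2\eps}=(x^{-\theta'}+\langle\rho\rangle)a$. Hence
\[
\big(x^{-\theta}\Op(\langle\rho\rangle^{2\eps})x^{\theta}\big)\,x^{-\theta}v
=\big(x^{-\theta'}\Op(a)x^{\theta'}\big)\,x^{-\theta'}v+\Op(\langle\rho\rangle a)v .
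\]
The right-hand side has $L^2(\mu)$ norm at most $C\|v\|_{1,0}$, and so does $x^{-\theta}v$. The operator on the left is elliptic of order $2\eps$. Therefore $\|x^{-\theta}v\|_{0,2\eps}\leq C\|v\|_{1,0}$.
\end{proof}

\subsection{Interaction with the b-calculus}

Let $L_j^*:\cV^{0,s}\to\cV^{-1,s+d_j}$ be the transpose of $L_j$, defined by $\langle L_j^*v,w\rangle=\langle v,L_jw\rangle$. No integration by parts is involved in this definition, so no boundary terms will arise.

\begin{defi}
Let $\cF^l$ be the space of operators
\[
T=\sum_{i,j=0}^2L_i^*M_{ij}L_j,\qquad M_{ij}\in\Psibc^{l+d_i+d_j}.
\]
Boundedness and microsupport of a family in $\cF^l$ refer to the $M_{ij}$ in some such representation.
\end{defi}

By Lemmas \ref{lem:mapping} and \ref{lem:hardy}, each $T\in\cF^l$ is bounded $\cV^{1,s}\to\cV^{-1,s-l}$. Note that $\Psib^{l+2}\subset\cF^l$. Formula \eqref{eq:swap} and its transpose let us move a b-operator past $L_j$ and $L_i^*$ with an error of one order less. Together with \ref{B1}, this gives
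\begin{equation}\label{eq:module}
A\in\Psib^{l'},\ T\in\cF^l\quad\Longrightarrow\quad AT,\ TA\in\cF^{l+l'},\quad[T,A]\in\cF^{l+l'-1}.
\end{equation}
This holds for bounded families, and the resulting microsupports lie in the intersection of those of $A$ and $T$.

In the next lemma, each member of a family is assumed to have order low enough for the pairings to be defined. The point is that the bounds are uniform.

\begin{lemm}\label{lem:micro}
Let $v\in\cV^{1,m}$ and $f\in\cV^{-1,m}$.
\begin{enumerate}[label=(\roman*),leftmargin=*]\itemsep2pt
\item If $T$ ranges over a bounded family in $\cF^{2s}$ with microsupport disjoint from $\WFb^{1,s}(v)$, then $\langle Tv,v\rangle$ is bounded.
\item If $A$ ranges over a bounded family in $\Psib^{s}$ with microsupport disjoint from $\WFb^{-1,s}(f)$, then $\|Af\|_{-1,0}$ is bounded.
\item If $A$ ranges over a bounded family in $\Psib^{s+s'}$ with microsupport disjoint from $\WFb^{1,s}(v)\cup\WFb^{-1,s'}(f)$, then $\langle f,Av\rangle$ is bounded.
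\item $\WFb^{1,\infty}(v)$ is the closure of $\bigcup_{s<\infty}\WFb^{1,s}(v)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\Gamma$ be a closed cone with compact base, disjoint from $\WFb^{1,s}(v)$. Parametrices and a microlocal partition of unity give $G\in\Psib^0$ such that $Gv\in\cV^{1,s}$ and the microsupport of $1-G$ misses $\Gamma$. The same construction applies to $f$.

For (i), take $\Gamma$ to be the microsupport of the family and write $v=Gv+(1-G)v$ in both slots. The term $\langle TGv,Gv\rangle$ is bounded by the mapping property of $\cF^{2s}$. The other terms are bounded because $T(1-G)$ and $(1-G)^*T$ are bounded in every $\cF^l$, by \eqref{eq:module}. The same decomposition of $v$ and $f$ proves (ii) and (iii).

For (iv), let $A\in\Psib^0$ have microsupport in a cone $\Gamma$ that misses every $\WFb^{1,s}(v)$. Then $Av=AGv+A(1-G)v\in\cV^{1,s}$ for every $s$. This gives one inclusion, and the other is clear.
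\end{proof}

\section{The boundary value problem}\label{sec:bvp}

\subsection{The Dirichlet form}

We recall the weak realizations of $P$, returning for a moment to the undivided functions. For $\nu\in(0,1)$, an \emph{admissible twisting function} is a real function
\[
F\in x^{\nu_-}\CI(X)+(x^{\nu_+}\log x)\,\CI(X)
\]
such that $x^{-\nu_-}F>0$ on $X$ and $S_F=F^{-1}P(F)=\cO(x^2)$. The logarithm is needed only for $\nu=1/2$. Fix such an $F$. Put $d_Fu=F\,d(F^{-1}u)$ and $\gamma_-u=(x^{-\nu_-}u)|_{\pa X}$. Then $P_R$ is defined on test functions by
\begin{equation}\label{eq:form}
\begin{split}
\langle P_Ru,u'\rangle={}&-\int_X\hat g^{-1}(d_Fu,d_F\bar u')\,x^2dg+\int_XS_F\,u\,\bar u'\,dg\\
&+\int_{\pa X}\beta\,\gamma_-u\,\gamma_-\bar u'\,dh|_{x=0},
\end{split}
\end{equation}
and on $\cV^{1,m}$ by continuity. The operator $P_D$ is the distributional action of $x^{-2}P$ on $\dot\cH^{1,m}$. It is given by the same formula with $F=x^{\nu_-}$ and $\beta=0$, in which case $x^{-2}S_F=-\nu_-(xJ)^{-1}\pa_xJ$.

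Let $\sP$ denote $P_R$ or $P_D$, acting on the divided functions. Set
\[
K=D_{y^i}^*\,h^{ij}D_{y^j}\in\Psib^2,\qquad r(x,y,\eta)=h^{ij}\eta_i\eta_j ,
\]
so that $r$ is the principal symbol of $K$.

\begin{lemm}\label{lem:form}
The operator $\sP$ is symmetric, and $\sP=D_x^*D_x-K+R$ with $R\in\cF^{-2\eps}$. In particular $\sP\in\cF^0$.
\end{lemm}

\begin{proof}
Write $F=x^{\nu_-}e^\omega$, $u=x^{\nu_-}v$ and $u'=x^{\nu_-}w$. Then $d_Fu=x^{\nu_-}(dv-v\,d\omega)$. The boundary term in \eqref{eq:form} equals
\[
-\int\beta(y)J(0,y)\,\pa_x(v\bar w)\,dx\,dy .
\]
We expand the first term of \eqref{eq:form} and integrate by parts in $y$ only. This gives the stated decomposition, with
\[
\langle Rv,w\rangle=\int\big(c_1\,\pa_x(v\bar w)+c_0\,v\bar w\big)\,d\mu,
\]
where
\begin{align*}
c_1&=-\pa_x\omega-x^{2\nu-1}\beta(y)J(0,y)/J(x,y),\\
c_0&=(\pa_x\omega)^2-h^{ij}\pa_{y^i}\omega\,\pa_{y^j}\omega-J^{-1}\pa_{y^j}(Jh^{ij}\pa_{y^i}\omega)+x^{-2}S_F .
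\end{align*}
Both functions are real, so $\sP$ is symmetric.

We claim that $x^\theta c_1$ and $x^{2\theta}c_0$ belong to $\cA$. In the Dirichlet case $c_1=0$, $c_0\in x^{-1}\CI$ and $\theta=1/2$, so this is clear. In the Robin case $e^\omega\in\CI+(x^{2\nu}\log x)\CI$. Thus $\omega\in\cA$, and by \eqref{eq:theta} both $\pa_x\omega$ and $x^{2\nu-1}$ lie in $x^{-\theta}\cA$. Moreover,
\[
x^{-\nu_-}P(F)\in\CI+x^{2\nu}\CI+(x^{2\nu}\log x)\CI .
\]
Admissibility forces every term in the expansion of this function to be $\cO(x^2)$. Hence $x^{-2}S_F\in\cA$, which proves the claim. Finally,
\[
R=L_2^*(ix^\theta c_1)L_0-L_0^*(ix^\theta c_1)L_2+L_2^*(x^{2\theta}c_0)L_2\in\cF^{-2\eps}.\qedhere
\]
\end{proof}

\subsection{The commutator identity}

Define
\begin{equation}\label{eq:V}
V=\frac{2\sigma}{x}\,\pa_x+(2r+x\pa_xr)\,\pa_\sigma-\pa_\eta r\cdot\pa_y+\pa_yr\cdot\pa_\eta
=\frac{2\sigma}{x}\,\pa_x+2r\,\pa_\sigma-\{r,\cdot\,\}.
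\end{equation}
If $a\in S^l$ and $\pa_xa=0$ at $x=0$, then $x^{-1}\pa_xa\in S^l$ by Taylor's formula. Consequently $Va\in S^{l+1}$.

\begin{prop}\label{prop:commutator}
Let $a\in S^l$ be real, with $\pa_xa=0$ at $x=0$. Then
\[
i[\sP,\Op(a)]=\Op(Va)+2\,\Op(\pa_\sigma a)\,\sP+T,\qquad T\in\cF^{l-1-2\eps}.
\]
If $a$ ranges over a bounded family supported in a closed cone, then $T$ ranges over a bounded family with microsupport in that cone.
\end{prop}

\begin{proof}
Let $A=\Op(a)$, $A_1=\Op(\pa_\sigma a)$ and $A_2=\Op(x^{-1}\pa_xa)$. We write $\equiv$ for equality modulo $\cF^{l-1-2\eps}$. This space contains $\cF^{l-2}$, and therefore contains
\[
D_x^*\Psib^{l-2}D_x,\qquad D_x^*\Psib^{l-1},\qquad\Psib^{l-1}D_x,\qquad\Psib^l .
\]
We apply \ref{B3} to $A$, and its transpose to $i[D_x^*,A]=(i[D_x,A^*])^*$. This gives
\begin{align*}
i[D_x^*D_x,A]&\equiv2D_x^*A_1D_x+(xD_x)^*A_2+A_2\,xD_x\\
&\equiv2A_1D_x^*D_x+\Op(2\sigma x^{-1}\pa_xa).
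\end{align*}
In the second line we commuted $A_1$ past $D_x^*$, and used that $xD_x$ is a b-operator with symbol $\sigma$. Next, $D_x^*D_x=\sP+K-R$, and $A_1R\equiv0$ by \eqref{eq:module}. Hence
\[
2A_1D_x^*D_x\equiv2A_1\sP+\Op(2r\pa_\sigma a).
\]
Finally, $i[K,A]\equiv\Op(\{r,a\})$ by \ref{B1}, and $[R,A]\equiv0$ by \eqref{eq:module}. Adding these up gives the identity. Each step preserves bounded families and microsupports.
\end{proof}

\section{Propagation of singularities}\label{sec:propagation}

\subsection{Bicharacteristics as integral curves}

Let $\hat p(\zeta)=-\hat g^{-1}(\zeta,\zeta)$ and $\chare=\{\hat p=0\}\subset T^*X\setminus0$. The compressed characteristic set is $\cchare=\pi(\chare)$, where $\pi:T^*X\to\bT^*X$ is the natural map. Over $\Omega$ we have $\hat p=\xi^2-r$ and $\pi(x,y,\xi,\eta)=(x,y,x\xi,\eta)$, so
\begin{equation}\label{eq:char}
\cchare=\{\sigma^2=x^2r,\ r\geq0\}\subset\bT^*\Omega\setminus0 .
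\end{equation}
A point of $\cchare$ is \emph{hyperbolic} if it has two preimages in $\chare$, that is, if $x=0$ and $r>0$. Every other point of $\cchare$ has exactly one preimage.

\begin{defi}\label{def:gbb}
A $\GBB$ is a continuous map $\gamma$ from an interval to $\cchare$ with the following properties at each time $t_0$.
\begin{enumerate}[leftmargin=*]\itemsep2pt
\item If $\gamma(t_0)$ has a single preimage $\zeta\in\chare$, then $\frac{d}{dt}(f\circ\gamma)(t_0)=H_{\hat p}(\pi^*f)(\zeta)$ for all $f\in\CI(\bT^*X)$.
\item If $\gamma(t_0)$ is hyperbolic, then $x(\gamma(t))>0$ for all $t\neq t_0$ close to $t_0$.
\end{enumerate}
\end{defi}

The map $z=(x^2,y,\sigma,\eta)$ is a homeomorphism from $\bT^*\Omega\setminus0$ onto a locally closed subset of $\RR^{2n}$. We call a function \emph{even} if it has the form $\phi=\Phi(z)$ with $\Phi$ smooth. In that case $\pa_x\phi=0$ at $x=0$, and
\begin{equation}\label{eq:W}
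V\phi=W\cdot\nabla\Phi,\qquad W=Vz=(4\sigma,\ -\pa_\eta r,\ 2r+x\pa_xr,\ \pa_yr).
\end{equation}
The vector $W$ is a continuous function of $z$.

\begin{lemm}\label{lem:gbb}
A continuous curve $\gamma$ in $\cchare$ over $\Omega$ is a $\GBB$ if and only if $z\circ\gamma$ is a $\mathcal C^1$ solution of $\dot z=W$.
\end{lemm}

\begin{proof}
Since $\xi^2=r$ on $\chare$, we have $H_{\hat p}(\pi^*z)=\pi^*W$ there; this is \eqref{eq:intro}. So a $\GBB$ satisfies $\dot z=W$ except possibly at hyperbolic times. These times are isolated and $W$ is continuous, so the equation holds at them too.

Conversely, suppose that $\dot z=W$. Where $x>0$, the components of $z$ are smooth coordinates, and (1) follows. At a hyperbolic time $t_0$ we have $\sigma=0$ and $\dot\sigma=2r>0$. Thus $\sigma\neq0$ for nearby $t\neq t_0$, and then $x>0$ by \eqref{eq:char}. This is (2).

It remains to consider a time $t_0$ at which $x=r=0$. The preimage then has $\xi=0$. By the chain rule, it is enough to verify (1) for $f=x,y,\sigma,\eta$. Only $f=x$ is in question, and we must show that $\dot x(t_0)=0$. By \eqref{eq:char}, $|\frac{d}{dt}x^2|=4|\sigma|=4x\sqrt r$. Hence $|\frac d{dt}(x^2+\delta)^{1/2}|\leq2\sqrt r$ for every $\delta>0$. Integrating and letting $\delta\to0$,
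\[
x(t)\leq2\Big|\int_{t_0}^t\sqrt r\,dt'\Big|=o(|t-t_0|).\qedhere
\]
\end{proof}

\subsection{Elliptic estimates}\label{subsect:elliptic}

Fix $u\in\cV^{1,m}$. We improve its regularity in steps of size $\eps$, and each step has the following setting. Let $s\in\RR$, and let $U$ be an open conic neighborhood of a point $q$ such that
\begin{equation}\label{eq:apriori}
U\cap\big(\WFb^{1,s-\eps}(u)\cup\WFb^{-1,s}(\sP u)\big)=\emptyset .
\end{equation}
Let $b_0\in S^s$ be real and elliptic at $q$, and supported in a closed subcone of $U$ with compact base. For $\tau\in(0,1]$ put
\begin{equation}\label{eq:B}
b=(1+\tau\rho)^{-N}b_0,\qquad B=\Op(b).
\end{equation}
Here $N$ is fixed, and is large enough in terms of $s$ and $m$ for all the pairings below to be defined. The family $B$ is bounded in $\Psib^s$. We suppress $\tau$ from the notation; all constants and $\cO$ terms are uniform in $\tau$.

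By Lemma \ref{lem:micro}(i) and \eqref{eq:apriori}, $\langle Tu,u\rangle=\cO(1)$ for any bounded family $T$ in $\cF^{2s-2\eps}$ with microsupport in $U$. We call such families \emph{negligible}. They include the bounded families in $\Psib^{2s+1}$ with microsupport in $U$.

\begin{lemm}\label{lem:criterion}
In this setting,
\begin{equation}\label{eq:energy}
\|D_xBu\|^2=\langle KBu,Bu\rangle+\cO(1+\|Bu\|_{1,0}).
\end{equation}
Suppose moreover that $M$ is a bounded family in $\Psib^2$, with real principal symbols $\sm\geq c\rho^2$ on $U$ for some $c>0$, and that
\begin{equation}\label{eq:criterion}
\Re\langle MBu,Bu\rangle\leq C(1+\|Bu\|_{1,0}).
\end{equation}
Then $q\notin\WFb^{1,s}(u)$.
\end{lemm}

\begin{proof}
By Lemma \ref{lem:form},
\[
B^*(D_x^*D_x-K)B=B^*B\sP+B^*[\sP,B]-B^*RB .
\]
The last two terms are negligible by \eqref{eq:module}. Also $\langle B\sP u,Bu\rangle=\cO(\|Bu\|_{1,0})$ by Lemma \ref{lem:micro}(ii). This proves \eqref{eq:energy}.

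Let $\psi_1$ be a homogeneous cutoff supported in $U$ and equal to one near $\supp b_0$. Put $Q=\Op\big(\psi_1(\sm-\frac c2\rho^2)^{1/2}\big)$ and $\Lambda=\Op(\rho)$. Then $B^*(M-\frac c2\Lambda^*\Lambda-Q^*Q)B$ is bounded in $\Psib^{2s+1}$, so it is negligible. The family $B^*B$ is negligible as well. Hence \eqref{eq:criterion} gives
\[
\|Bu\|_{0,1}^2\leq C(\|\Lambda Bu\|^2+\|Bu\|^2)\leq C(1+\|Bu\|_{1,0}).
\]
By \eqref{eq:energy}, $\|D_xBu\|^2$ obeys the same bound. In view of \eqref{eq:norm}, it follows that $\|Bu\|_{1,0}$ is bounded. As $\tau\to0$, $Bu$ converges to $\Op(b_0)u$ in distributions. Weak compactness then gives $\Op(b_0)u\in\cV^1$.
\end{proof}

\begin{prop}\label{prop:elliptic}
For $s\in\RR\cup\{+\infty\}$, we have $\WFb^{1,s}(u)\setminus\WFb^{-1,s}(\sP u)\subset\cchare$.
\end{prop}

\begin{proof}
Since $\cchare$ is closed, Lemma \ref{lem:micro}(iv) reduces us to finite $s$. Where $x>0$ the statement is ordinary elliptic regularity. So let $q\notin\cchare\cup\WFb^{-1,s}(\sP u)$ lie over $x=0$. We show that $q\notin\WFb^{1,s}(u)$. This is trivial for $s\leq m$, so by induction we may assume \eqref{eq:apriori}.

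By \eqref{eq:char}, either $\sigma\neq0$ or $r<0$ at $q$. In both cases there is $\delta>0$ such that
\[
M=\delta^{-2}(xD_x)^*(xD_x)-K
\]
has positive principal symbol at $q$. Shrink $U$ so that this symbol is at least $c\rho^2$ on $U$, and so that $x<\delta$ on $U$. Then $Bu$ is supported in $\{x<\delta\}$, whence
\[
\langle MBu,Bu\rangle\leq\|D_xBu\|^2-\langle KBu,Bu\rangle .
\]
Thus \eqref{eq:energy} implies \eqref{eq:criterion}, and Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{A maximum principle}

The next proposition takes the place of both the hyperbolic and the glancing estimates.

\begin{prop}\label{prop:max}
Let $s\in\RR\cup\{+\infty\}$ and $Z=\WFb^{1,s}(u)\setminus\WFb^{-1,s+1}(\sP u)$. If $\phi$ is even and $\phi|_Z$ has a local maximum at $q\in Z$, then $V\phi(q)=0$.
\end{prop}

\begin{proof}
Assume first that $s$ is finite. We suppose that $V\phi(q)\neq0$ and show that $q\notin\WFb^{1,s}(u)$, which is a contradiction.

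\emph{Step 1: normalization.} Since $Z$ is conic, the radial derivative of $\phi$ vanishes at $q$. We may therefore replace $\phi$ by the homogeneous extension of degree zero of its restriction to $\{\rho=\rho(q)\}$. This keeps the local maximum and does not change $V\phi(q)$. Put $\hat z=(x^2,y,\sigma/\rho,\eta/\rho)$, and subtract $\phi(q)+|\hat z-\hat z(q)|^2$ from $\phi$. Now $\phi(q)=0$. On a small conic neighborhood $U$ of $q$, and for one choice of sign,
\begin{equation}\label{eq:hyp}
\begin{gathered}
\pm V\phi\geq c\rho\ \text{ on }U,\qquad U\cap\WFb^{-1,s+1}(\sP u)=\emptyset,\\
\phi<0\ \text{ on }\big(U\cap\WFb^{1,s}(u)\big)\setminus\RR_+q .
\end{gathered}
\end{equation}
We show that \eqref{eq:hyp} implies $q\notin\WFb^{1,s}(u)$. The conditions \eqref{eq:hyp} persist when $s$ is lowered or $U$ is shrunk, and the conclusion is trivial for $s\leq m$. By induction we may therefore assume \eqref{eq:apriori} as well.

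\emph{Step 2: the commutant.} Let $\psi$ be a smooth function of $\hat z$, equal to one near $q$ and supported in a closed subcone of $U$ with compact base. The cone $\Gamma=\supp\psi\cap\supp(1-\psi)$ does not contain $q$. By \eqref{eq:hyp} and compactness, there is $\delta>0$ such that
\begin{equation}\label{eq:delta}
f:=\phi+\delta<0\quad\text{on }\Gamma\cap\WFb^{1,s}(u).
\end{equation}
Let $\chi(t)=e^{-\lambda/t}$ for $t>0$ and $\chi(t)=0$ for $t\leq0$, with $\lambda>0$ to be chosen. Set
\[
j=\rho^s(1+\tau\rho)^{-N},\qquad b=j\,\psi\,f^{-1}\chi(f),\qquad a=\rho f^2b^2=\rho j^2\psi^2\chi(f)^2 .
\]
Since $f(q)=\delta>0$, the symbol $b$ has the form \eqref{eq:B}. The symbols $a$ are real, even, and bounded in $S^{2s+1}$. Using $\chi'(t)=\lambda t^{-2}\chi(t)$, we find
\[
Va=\pm\sm\,b^2+e,
\]
where
\[
\pm\sm=\rho\big(2\lambda V\phi+f^2\,V\log(\rho j^2)\big),\qquad e=\rho j^2\chi(f)^2\,V(\psi^2).
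\]
The functions $V\log(\rho j^2)=\big(2s+1-\frac{2N\tau\rho}{1+\tau\rho}\big)\rho^{-1}V\rho$ are bounded in $S^1$. Hence for large $\lambda$ we have $\sm\geq\rho^2$ on $U$, for all $\tau$. Let $M$ be a bounded family in $\Psib^2$ with principal symbols $\sm$ on $U$.

The symbols $e$ are bounded in $S^{2s+2}$. They are supported in $\Gamma\cap\{f\geq0\}$, which misses $\WFb^{1,s}(u)$ by \eqref{eq:delta}. Thus $\langle\Op(e)u,u\rangle=\cO(1)$ by Lemma \ref{lem:micro}(i).

\emph{Step 3: the estimate.} Let $A=\Op(a)$. The family $\Op(Va)\mp B^*MB-\Op(e)$ is negligible. So is the remainder in Proposition \ref{prop:commutator} with $l=2s+1$. Since $\sP$ is symmetric, that proposition gives
\begin{equation}\label{eq:pairing}
\begin{split}
\pm\langle MBu,Bu\rangle={}&i\langle Au,\sP u\rangle-i\langle\sP u,A^*u\rangle\\
&-2\langle\sP u,\Op(\pa_\sigma a)^*u\rangle+\cO(1).
\end{split}
\end{equation}
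Each of the operators $A$, $A^*$ and $\Op(\pa_\sigma a)^*$ can be written as $A'B+A''$, with $A'$ bounded in $\Psib^{s+1}$, $A''$ bounded in $\Psib^{2s}$, and microsupports in $U$. Indeed, take $A'=\Op(\rho f^2b)$ for the first two, and $A'=0$ for the third.

On $U$, the distribution $\sP u$ is microlocally in $\cV^{-1,s+1}$, and $u$ is microlocally in $\cV^{1,s-\eps}$. Since $2s\leq(s+1)+(s-\eps)$, parts (ii) and (iii) of Lemma \ref{lem:micro} give
\[
\langle\sP u,A'Bu\rangle=\langle(A')^*\sP u,Bu\rangle=\cO(\|Bu\|_{1,0}),\qquad
\langle\sP u,A''u\rangle=\cO(1).
\]
Therefore \eqref{eq:pairing} implies \eqref{eq:criterion}, and $q\notin\WFb^{1,s}(u)$ by Lemma \ref{lem:criterion}. This settles the case of finite $s$.

\emph{Step 4: $s=+\infty$.} Let $D$ be a small compact neighborhood of $q$, disjoint from $\WFb^{-1,\infty}(\sP u)$. After subtracting $|z-z(q)|^2$ from $\phi$, we may assume that $q$ is the only maximum point of $\phi$ on $Z\cap D$. For large integers $k$, let $q_k$ maximize $\phi$ on $\WFb^{1,k}(u)\cap D$. By Lemma \ref{lem:micro}(iv) these sets are nonempty, and $\phi(q_k)\to\phi(q)$. All limit points of $(q_k)$ lie in $Z\cap D$, so $q_k\to q$. The finite case gives $V\phi(q_k)=0$ for large $k$, and hence $V\phi(q)=0$.
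\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{subsect:proof}

We return to $X$. Let $\sP$ be $P_R$ or $P_D$, and put
\[
Z=\WFb^{1,s}(u)\setminus\WFb^{-1,s+1}(\sP u).
\]
We first show that $Z\subset\cchare$, and that each $q\in Z$ equals $\gamma(0)$ for some $\GBB$ $\gamma:(-T,T)\to Z$.

Over $X^\circ$, the set $Z$ is $\mathrm{WF}^{s+1}(u)\setminus\mathrm{WF}^{s}(Pu)$, in terms of ordinary Sobolev wavefront sets. By the classical theorem, it lies in $\chare$ and is invariant under the $H_{\hat p}$ flow in the complement of $\mathrm{WF}^s(Pu)$; see \cite[Theorems 26.1.1 and 26.1.4]{Hor}.

Near a boundary point we may multiply $u$ by a cutoff and work in a patch $\Omega$, because $\sP$ is local. Then $Z\subset\cchare$ by Proposition \ref{prop:elliptic}. By Proposition \ref{prop:max} and \eqref{eq:W}, Lemma \ref{lem:nagumo} applies to the locally closed set $z(Z)\subset\RR^{2n}$ and the continuous field $W$. It provides a solution of $\dot z=W$ through $z(q)$ that stays in $z(Z)$. This solution is a $\GBB$ by Lemma \ref{lem:gbb}.

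Finally, by Zorn's lemma each $q\in Z$ lies on a $\GBB$ $\gamma$ that is maximal among $\GBB$s with values in $Z$. Suppose that $\gamma$ has a proper extension in $\cchare\setminus\WFb^{-1,s+1}(\sP u)$. That extension is defined at a finite endpoint $t_1$ of the domain of $\gamma$. Its value there lies in $Z$, because $\WFb^{1,s}(u)$ is closed. We can then continue $\gamma$ past $t_1$ inside $Z$ by the local result just proved. The concatenated curve is a $\GBB$, since concatenation preserves integral curves of a continuous vector field. This contradicts maximality, and the proof is complete. \qed

\begin{rema}
In general $W$ is only H\"older continuous of exponent $1/2$ in $z$, which accounts for the possible branching of $\GBB$s at glancing points. If $\pa_xh=0$ at $x=0$, then $W$ is locally Lipschitz in $z$. In that case Lemma \ref{lem:gbb} shows that a $\GBB$ is determined by its value at one time.
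\end{rema}

\appendix

\section{Invariant sets of a continuous vector field}\label{app:nagumo}

The following lemma is classical \cite{Nag,Bony,CLSW}. We include its proof for completeness.

\begin{lemm}\label{lem:nagumo}
Let $Z\subset\RR^d$ be locally closed and let $W:Z\to\RR^d$ be continuous. Suppose that $W(z)\cdot\nabla\Phi(z)=0$ whenever $\Phi\in\CI(\RR^d)$ and $\Phi|_Z$ has a local maximum at $z$. Then for each $z_0\in Z$ there are $T>0$ and a $\mathcal C^1$ curve $\gamma:(-T,T)\to Z$ with $\gamma(0)=z_0$ and $\dot\gamma=W(\gamma)$.
\end{lemm}

\begin{proof}
Choose $\delta>0$ so that $Z_0=Z\cap\{|z-z_0|\leq3\delta\}$ is compact. Let $C>0$ bound $|W|$ on $Z_0$, and put $T=\delta/C$. For $|z-z_0|\leq\delta$, let $\Pi z$ be a point of $Z_0$ nearest to $z$. Then $|\Pi z-z_0|\leq2\delta$, so $-|\cdot-z|^2$ has a local maximum on $Z$ at $\Pi z$. The hypothesis gives
\[
(z-\Pi z)\cdot W(\Pi z)=0 .
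\]
For $N\geq1$, define $z_{j+1}=z_j+\frac TNW(\Pi z_j)$ for $0\leq j<N$. These points stay within distance $\delta$ of $z_0$. By the orthogonality above,
\[
|z_{j+1}-\Pi z_{j+1}|^2\leq|z_{j+1}-\Pi z_j|^2\leq|z_j-\Pi z_j|^2+\delta^2/N^2 .
\]
Hence $|z_j-\Pi z_j|^2\leq\delta^2/N$ for all $j$.

The polygonal curves that pass through $z_j$ at time $jT/N$ are $C$-Lipschitz. So a subsequence converges uniformly, as $N\to\infty$, to a curve $\gamma:[0,T]\to Z_0$. Along this subsequence the slopes $W(\Pi z_j)$ converge uniformly to $W(\gamma)$, by uniform continuity of $W$ on $Z_0$. Thus $\gamma(t)=z_0+\int_0^tW(\gamma(t'))\,dt'$. The same argument applied to $-W$ extends $\gamma$ to negative times.
\end{proof}

\end{document}
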